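\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\dv}{div}
\newcommand{\Tev}{\mathsf{Tev}}
\newcommand{\vTev}{\mathsf{vTev}}
\def\bA{\mathbb{A}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bZ{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}

\title{Tevelev degrees of hypersurfaces of large dimension}
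\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a curve and $X$ a general hypersurface of dimension $r$. We study the number of maps $C\to X$ of degree $d$ sending general points to general points. For large $d$, this number is known to be a Gromov--Witten invariant. We determine it in all degrees, to leading order as $r\to\infty$. Its ratio to the Gromov--Witten invariant converges to the volume of a divisor on the blow-up of the Jacobian along the Brill--Noether loci. For general $C$, we evaluate this volume in terms of the Bessel point process of random matrix theory. In particular, on hypersurfaces of degree $e\ge3$, the two counts in genus $g$ begin to agree near $d=r\sqrt{g/(e-1)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex.

\subsection{Tevelev degrees}

Fix a smooth projective variety $X$ of dimension $r$ and a curve class $\beta$ with $\int_\beta c_1(T_X)=r(n+g-1)$.

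\begin{question}\label{q}
Given a general $n$-pointed curve of genus $g$, how many of its maps to $X$ have class $\beta$ and take the markings to $n$ prescribed general points?
\end{question}

When these maps form a finite reduced scheme, their number is the \textbf{geometric Tevelev degree} $\Tev^X_{g,\beta,n}$. The corresponding Gromov--Witten invariant is the \textbf{virtual Tevelev degree} $\vTev^X_{g,\beta,n}$, which can be read off from quantum cohomology \cite{BP}.

Question \ref{q} has been answered in all degrees for $\bP^1$ \cite{Tev,CPS,FL}, also with arbitrary ramification profiles \cite{CL}, and for $\bP^r$ \cite{L2}. For other targets, the usual method is to prove that the virtual count is enumerative when $\beta$ is large \cite{LP,BLLRST}. It gives no information in the degrees where the two counts differ. Our aim is to reach these degrees for hypersurfaces.

\subsection{Tevelev degrees of hypersurfaces}

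Let $X\subset\bP^{r+1}$ be a smooth hypersurface of degree $e\ge2$, and consider maps of degree $d\geq1$ in genus $g\ge1$. The dimension constraint is $(r+2-e)d=r(n+g-1)$. We write it as
\begin{equation}\label{numerics}
\nu=\frac dr,\qquad c=(e-2)\nu\in\bZ,\qquad n=d-(g-1+c),
\end{equation}
and we put
\begin{equation}\label{numerics2}
N=r+2,\qquad f=e(g-1+c)-g+1,\qquad\text{so that}\quad cN-(e-2)n=f-g+1 .
\end{equation}
The virtual count is due to Buch and Pandharipande.

\begin{theorem*}\cite[Theorem 1.5]{BP}
If $3\le e\le (r+3)/2$, then
\begin{equation}\label{virtual}
\vTev^X_{g,d,n}=((e-1)!)^n\,e^{f}\,(N-e)^g .
\end{equation}
\end{theorem*}

For $e=2$, the two sides of \eqref{virtual} have ratio tending to $1$ as $r\to\infty$ \cite[Theorem 1.4]{BP}. Enumerativity in large degree was proved by Lian and Pandharipande \cite{LP} and extended to more hypersurfaces in \cite{BLLRST}. Lian gave the following effective version.

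\begin{theorem*}\cite{L1}
If $e\ge3$ and $r>(e+1)(e-2)$, then $\Tev^X_{g,d,n}$ is given by \eqref{virtual} whenever
\[
d>\frac{r\big((3g-2)(1+e)+1+g(r+2)\big)}{r-(e+1)(e-2)} .
\]
\end{theorem*}

For large $r$, this bound is approximately $\nu>g$. Existence results in small degree are available for quadrics \cite{L3}. To our knowledge, the number of maps has not been determined outside the enumerative range, even asymptotically, for any nonlinear hypersurface of large dimension.

\subsection{Brill--Noether volumes}

Let $C$ be any smooth projective curve of genus $g$. Let $J=\Pic^{g-1+c}(C)$, with theta class $\theta$. For $k\ge0$, let $I_k\subset\cO_J$ be the determinantal ideal of the Brill--Noether locus
\[
W^{c+k}_{g-1+c}(C)=\{L\in J: h^1(L)>k\}.
\]
Choose a smooth projective birational model $\pi:Y\to J$, isomorphic to $J$ over the nonspecial line bundles, on which each $I_k$ becomes the ideal of a divisor $Z_k$. For $\nu=k+t$ with $k\in\bZ$ and $0\le t<1$, set
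\[
Z_\nu=(1-t)Z_k+tZ_{k+1},\qquad D_\nu=\pi^*\theta-Z_\nu .
\]

\begin{definition}
The \textbf{Brill--Noether volume} is $\vol_C(c,\nu)=D_\nu^{\,g}/g!$. It does not depend on $Y$.
\end{definition}

We write $\Tev^{e,r}_d(C)$ for the number of maps of degree $d$ from $C$ to a general hypersurface $X$ of degree $e$ and dimension $r$ which take $n$ general points of $C$ to $n$ general points of $X$. For very general $C$ it equals $\Tev^X_{g,d,n}$ for all $r$ and $d$ considered below.

\subsection{Results and overview of the paper}

Our main result is the following.

\begin{theorem}\label{main}
Fix a smooth curve $C$ of genus $g\ge1$, an integer $e\ge2$, and a rational number $\nu>0$ such that $c=(e-2)\nu$ is an integer. As $r\to\infty$ with $d=\nu r$ an integer,
\[
\frac{\Tev^{e,r}_d(C)}{\vTev^X_{g,d,n}}\longrightarrow\vol_C(c,\nu).
\]
\end{theorem}

For $e\ge3$, every allowed degree has $\nu\in\frac1{e-2}\bZ$. The next theorem gives exact equality for all but finitely many $\nu$, so the convergence is uniform in $d$.

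\begin{theorem}\label{threshold}
Fix $C$ and $e\ge3$. The following holds for all sufficiently large $r$ and every $d\ge1$ satisfying \eqref{numerics}. Let $j$ be the largest value of $h^1$ on $\Pic^{g-1+c}(C)$.
\begin{enumerate}[label=(\roman*)]
\item If $j<\nu$, then $\Tev^{e,r}_d(C)=\vTev^X_{g,d,n}$.
\item If $j>\nu$, then $0<\Tev^{e,r}_d(C)<\vTev^X_{g,d,n}$.
\end{enumerate}
\end{theorem}

For general $C$, the number $j$ is the largest integer with $j(j+c)\le g$. Thus (i) holds when $\nu>\sqrt{g/(e-1)}$, and (ii) holds when $\nu\le\sqrt{g/(e-1)}-1$.

To evaluate the volume, consider the entire function
\[
\mathsf k(x,y)=\sum_{a,b\ge0}\frac{(-x)^a(-y)^b}{a!\,b!\,(a+c)!\,(b+c)!\,(a+b+c+1)} .
\]
The \textbf{Bessel process} of order $c$ is the determinantal point process $\xi_1<\xi_2<\cdots$ on $(0,\infty)$ with kernel $(xy)^{c/2}\mathsf k(x,y)$. It describes the smallest eigenvalues of a large Wishart matrix \cite{For}.

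\begin{theorem}\label{bessel}
Let $\Phi_g(c,\nu)$ be the Brill--Noether volume of a general curve of genus $g$, and put $\Phi_0=1$. Then, for $\tau>0$,
\[
\sum_{g\ge0}\Phi_g(c,\nu)\frac{\tau^g}{g!}=e^{\tau}\,\Prob\Big(\sum_{\xi_i<\tau}\big(1-\xi_i/\tau\big)\le\nu\Big).
\]
\end{theorem}

Here $e^\tau$ is the exponential. The series \eqref{fredholm} below turns this into a finite formula for each $\Phi_g$.

For example, take a curve of genus $2$ and maps of degree $r/2$ to a quartic. The proportion of the virtual count accounted for by actual maps tends to $7/8$. For a general curve of genus $6$ and maps of degree $r$ to a cubic, it tends to $143/144$. If $c$ is fixed and $e\to\infty$, the limiting proportion tends to the probability that a random permutation of $g$ letters has no increasing subsequence of length $c+1$.

We do not obtain an exact formula for fixed $r$ when $j\ge\nu$ or $e=2$. When $j=\nu$, we show only that the ratio tends to $1$.

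In \S\ref{sec:eq}, we express the problem as a system of equations over $J$, following \cite{L1}. In \S\ref{sec:dim}, we show that the unwanted solutions lie over $\{h^1\ge\nu\}$, which gives Theorem \ref{threshold}(i). Their scheme structure depends on the equations of all special linear series on $C$, and we make no attempt to describe it. Instead, after some preparation in \S\ref{sec:theta}, we bound the count from both sides. The upper bound (\S\ref{sec:upper}) comes from making the linear equations generic. The lower bound (\S\ref{sec:lower}) comes from degenerating the equation of $X$ to a sum of many forms in disjoint sets of variables. Each summand defines a divisor on $Y$ of class proportional to $D_\nu$, and most solutions lie over intersections of $g$ of these divisors. Theorem \ref{bessel} is proved in \S\ref{sec:formula}.

\section{Reduction to equations over the Jacobian}\label{sec:eq}

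From now on, $C,e,\nu,c,f$ are fixed. We will need pairs $(N,n)$ other than those of \eqref{numerics}, and we allow
\begin{equation}\label{range}
\nu(N-e)-g+1\le n\le\nu N .
\end{equation}
We always write $r=N-2$. Question \ref{q} corresponds to equality on the left, which we call the \textbf{Tevelev case}.

\subsection{The equations}

Fix a reduced divisor $G$ on $C$ of degree $u\ge g+\nu+2$. Let $V$ be a vector space of dimension $N$.

\begin{definition}
A \textbf{datum} of size $(N,n)$ consists of a form $F\in\Sym^eV^*$, distinct points $p_1,\dots,p_n\in C\setminus G$, and vectors $v_1,\dots,v_n\in V$ with $F(v_i)=0$ and $dF(v_i)\neq0$.
\end{definition}

For $N\ge3$, the data form an irreducible variety, as the projection to $\Sym^eV^*$ is smooth with irreducible general fiber. Put $P=\sum p_i$. For $L\in J$, let $\cK_L\subset H^0(L(P))\otimes V$ be the space of sections whose polar part at each $p_i$ is a multiple of $v_i$.

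Fix a local coordinate $z$ at $p_i$ and trivialize $L$ near $p_i$. Write
\[
x=\lambda v_i/z+w(z),\qquad F(\sigma v_i+w)=\sum_{m=1}^e\sigma^{e-m}F_m(w),
\]
with $w(z)$ regular. For $1\le m\le e-1$, define a form of degree $m$ in $x$ by
\[
A_{i,m}(x)=\sum_{l=1}^m\lambda^{m-l}\,[z^{m-l}]\,F_l(w(z)).
\]
The coefficient of $z^{m-e}$ in $F(x)$ is $\lambda^{e-m}A_{i,m}(x)$. Consequently, changing the trivialization by a unit $\gamma(z)$ multiplies $A_{i,m}$ by $\gamma(0)^m$ and adds a linear combination of the $\lambda^{m-l}A_{i,l}$ with $l<m$. These are the divided equations of \cite[\S2]{L1}.

We call $x\in\cK_L$ \textbf{admissible} if all $A_{i,m}(x)$ vanish. In this case $F(x)\in H^0(L^e)$. If $x$ has no pole at $p_i$, then the equations at $p_i$ say that
\begin{equation}\label{nopole}
F(\sigma v_i+x(p_i))\ \text{ does not depend on }\sigma .
\end{equation}
A \textbf{solution} is a pair $(L,[x])$ with $x\ne0$ admissible and $F(x)=0$. It is \textbf{honest} if $x$ has a pole at every $p_i$ and vanishes nowhere. The honest solutions form an open subscheme, which is the scheme of maps $C\to X=V(F)$ of degree $n+g-1+c$ sending $p_i$ to $[v_i]$.

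\subsection{The ambient space}

Let $\cL$ be a Poincar\'e bundle whose restrictions $\cL_q$ to $q\times J$ are algebraically trivial. Let
\[
\delta:E\to E'
\]
be the map of bundles on $J$, of ranks $u+c$ and $u$, with fibers $H^0(L(G))\to L(G)|_G$. The ideal $I_k$ is generated by its minors of size $u-k$. The bundle $E'$ is a sum of algebraically trivial line bundles, and $\ch(E)=u+c-\theta$ in cohomology \cite[Chapter VII]{ACGH}. Evaluation at many points embeds $E$ in a sum of algebraically trivial line bundles, so $E^*$ is nef.

Let $\cB$ be the bundle of sections of $L(P+G)\otimes V$ whose polar part at each $p_i$ is a multiple of $v_i$. There is an exact sequence
\[
0\to E\otimes V\to\cB\to\textstyle\bigoplus_i\cL_{p_i}\to0,
\]
and $\delta\otimes1$ extends to a map $\tilde\delta:\cB\to E'\otimes V$ whose kernel at $L$ is $\cK_L$. Put
\[
J^\circ=\{L\in J:h^1(L)=h^1(L^e)=0\},
\]
which we also regard as an open subset of $Y$. Over $J^\circ$, the spaces $\cK_L$ form a vector bundle $\cK$, and the solutions are locally cut out in $\bP(\cB)$ by $uN+(e-1)n+f$ equations. In the Tevelev case this number is $\dim\bP(\cB)$, by \eqref{numerics2}.

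We use two standard facts. First, suppose that a smooth variety of dimension $m$ is cut locally by $m$ equations. Under a small deformation, an isolated zero of length $l$ splits into isolated zeros of total length $l$. We say that isolated solutions \emph{persist}. The second fact is the following.

\begin{lemma}\label{bezout}
Let $M_1,\dots,M_m$ be nef line bundles on a projective variety of dimension $m$. For each $i$, let $s_i$ be a section of $M_i$ on the zero scheme of $s_1,\dots,s_{i-1}$. Then the last zero scheme has at most $c_1(M_1)\cdots c_1(M_m)$ isolated points.
\end{lemma}

\begin{proof}
If $s_1=0$, there are no isolated points. Otherwise, apply induction to the components of $\dv(s_1)$.
\end{proof}

\section{Dimension counts}\label{sec:dim}

In this section, ``$N$ large'' means larger than a bound depending only on $e$, $g$ and the denominator of $\nu$. For $e\ge3$, this denominator divides $e-2$.

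\subsection{Two lemmas on general forms}

The first lemma is in the spirit of the geometric circle method. The use of divisors supporting a linear functional is taken from that method; see \cite{HL}.

\begin{lemma}\label{flat}
Let $N$ be large, $d'\ge2g+1$, and $F$ general. For every $M\in\Pic^{d'}(C)$, each fiber of $F:H^0(M)\otimes V\to H^0(M^e)$ has dimension at most $N\chi(M)-\chi(M^e)$.
\end{lemma}

\begin{proof}
By homogeneity it is enough to treat the fiber over $0$. The required property is open in $F$, because $\Pic^{d'}(C)$ is proper. We may therefore take
\[
F=\sum_{j=1}^sx_{j,1}x_{j,2}\cdots x_{j,e},\qquad s=\lfloor N/e\rfloor>e(e+1)(g+1).
\]
Put $H=H^0(M)$. For a nonzero functional $\varepsilon$ on $H^0(M^e)$, let $\gamma(\varepsilon)$ be the codimension of
\[
R_\varepsilon=\{(y_2,\dots,y_e)\in H^{e-1}:\varepsilon(H\cdot y_2\cdots y_e)=0\}.
\]
Since $\Sym^eH\to H^0(M^e)$ is onto in degree at least $2g+1$ \cite{Mum}, we have $\gamma(\varepsilon)\ge1$. Fix $\gamma\geq1$ and put $a=(e-1)(g+\gamma)$. We claim that
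\begin{equation}\label{arcs}
\dim\{[\varepsilon]:\gamma(\varepsilon)=\gamma\}\le e(a+2g).
\end{equation}

This is clear if $d'\le a+2g$, so assume $d'>a+2g$. Say that $\varepsilon$ is supported on an effective divisor $Z$ if it kills $H^0(M^e(-Z))$. Let $B$ be any effective divisor of degree $(e-1)d'-a$, and write it as a sum of effective divisors $B_2,\dots,B_e$ of degree $d'-g-\gamma$. As $\gamma<\dim H$, the set $R_\varepsilon$ defines a subvariety of codimension $\gamma$ in $\bP(H)^{e-1}$. Each $\bP H^0(M(-B_l))$ has dimension at least $\gamma$. The class of their product therefore has nonzero product with the class of this subvariety, and the two meet. Hence $\varepsilon$ is supported on $B+B'$ for some effective $B'$ of degree $a$.

Let $Z$ be a support of least degree, so $\deg Z\le(e-1)d'$. Suppose that $\deg Z>a$. Choose $Z'\le Z$ effective of degree $a+1$, and take $B=Z-Z'+B''$ with $B''$ effective and disjoint from $Z$. The maximum of the divisors $Z$ and $B+B'$ has degree at most $(e-1)d'+a+1\le ed'-2g$. Twisting $M^e$ down by it gives a nonspecial bundle, so $\varepsilon$ is supported on the minimum of $Z$ and $B+B'$. This minimum is at most $Z-Z'+B'$, which contradicts the choice of $Z$. Thus $\deg Z\le a$, and the $[\varepsilon]$ depend on fewer than $2a$ parameters. This proves \eqref{arcs}.

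For fixed $x'=(x_{j,l})_{l\ge2}\in H^{s(e-1)}$, the map $F$ is linear in $(x_{j,1})_j$. A given $\varepsilon$ kills its image exactly when $x'\in R_\varepsilon^s$, which has codimension $s\gamma(\varepsilon)$. Since
\[
e(a+2g)\le e(e+1)(g+1)\gamma<s\gamma,
\]
the pairs $(x',[\varepsilon])$ with this property form a set of dimension less than $\dim H^{s(e-1)}$. Hence the $x'$ for which the linear map has corank $l$ have codimension at least $l$. The fiber over $0$ therefore has codimension $h^0(M^e)$.
\end{proof}

\begin{lemma}\label{polars}
Let $N\ge e+3$ and let $F$ be general. For every nonzero $w\in V$, the points $[v]\in X$ such that $F(\sigma v+w)$ does not depend on $\sigma$ have codimension $e-1$ in $X$.
\end{lemma}

\begin{proof}
We must show that the forms $P_l=\partial_w^{\,e-l}F$, $1\le l\le e$, are a regular sequence. The linear form $P_1$ is nonzero because $X$ is smooth. Take $w$ as first basis vector and write $F=\sum x_1^{e-l}G_l(x_2,\dots,x_N)$. Then $P_l-(e-l)!\,G_l$ depends only on $G_0,\dots,G_{l-1}$.

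Let $l\geq2$, and suppose that $P_1,\dots,P_{l-1}$ is regular. A component of its zero locus projects from $w$ onto a variety of dimension at least $N-l-1$. The vanishing of $P_l$ on this component thus imposes at least $\binom{N-1}{l}>N-1$ conditions on $G_l$. As $[w]$ has $N-1$ parameters, this never happens for general $F$.
\end{proof}

\subsection{Admissible sections}

Let $x\ne0$ be admissible. Let $S$ be the set of $p_i$ at which $x$ has a pole, and $T$ the set of $p_i$ at which $x$ is regular and vanishes. Then $x\in H^0(M)\otimes V$ for $M=L(S-T)$. We call $x$ \textbf{large} if $\deg M\ge2g+1$.

\begin{proposition}\label{count}
Let $N$ be large and $F$ general, fix the $p_i$, and let the $[v_i]$ vary in $X$.
\begin{enumerate}[label=(\alph*)]
\item Fix $L$, $S$ and $\varphi\in H^0(L^e)$. The tuples $(x,[v_1],\dots,[v_n])$ such that $x$ is large and admissible, with poles $S$ and $F(x)=\varphi$, form a set of dimension at most
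\[
nr+cN-(e-2)n-f-(n-|S|).
\]
\item For general $v_i$, every nonzero admissible $x\in\cK_L$ with $h^1(L)<\nu$ is large.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $x$, the point $[v_i]$ is determined for $p_i\in S$ and is free for $p_i\in T$. For the other $i$, it lies in a subset of codimension $e-1$, by \eqref{nopole} and Lemma \ref{polars}.

In (a), Lemma \ref{flat} bounds the dimension of the set of $x$ by $cN-f+(N-e)(|S|-|T|)$. Adding the contribution of the $v_i$ gives the stated bound minus $(N-2e+1)|T|$.

For (b), suppose that the sections with given $S$, $T$ and $h^0(M)$, where $\deg M\le2g$, occur for general $v_i$. Then
\[
r|S|+(e-1)(n-|S|-|T|)\le g+Nh^0(M).
\]
Here $h^0(M)\le g+1$, so $|S|\le g+1$ for large $N$. Also $\deg M\ge0$, so $|T|\le c+2g$. Now use $h^0(M)\le c+h^1(L)+|S|$, the lower bound in \eqref{range}, and $(e-1)\nu=c+\nu$. We obtain
\[
(c+\nu)(N-2e+2)\le N\min\{c+h^1(L),\,g+1\}+4eg+2 .
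\]
The second entry of the minimum bounds $c+\nu$ in terms of $e$ and $g$. The first entry then bounds $(\nu-h^1(L))N$ in terms of $e$ and $g$. For large $N$ this forces $h^1(L)\ge\nu$.
\end{proof}

\begin{corollary}\label{honest}
Take a general datum in the Tevelev case, with $N$ large. Every solution with $h^1(L)<\nu$ is honest. The honest solutions are reduced isolated points, and they lie over $J^\circ$.
\end{corollary}

\begin{proof}
Sections come with their scalar multiples, so a family of them occurring for general $v_i$ has dimension at least $nr+1$. Let $L$ range over a subvariety $J'\subset J$. By Proposition \ref{count}(a) with $\varphi=0$ and \eqref{numerics2}, the large sections giving solutions over $J'$ form a family of dimension at most
\[
nr+1-\operatorname{codim}J'-(n-|S|).
\]
So they have a pole at every $p_i$ and lie over $J^\circ$. By Lemma \ref{flat}, a zero at a further point of $C$ lowers this bound by $N-e-1$. Thus large solutions are honest. Conversely, honest solutions are large, and by Proposition \ref{count}(b) so are all solutions with $h^1(L)<\nu$.

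Reducedness is proved as in \cite{LP}. Let $\phi:C\to X$ be an honest solution. By generic smoothness, $H^0(\phi^*T_X)\to\phi^*T_X|_P$ is onto. If $H^1(\phi^*T_X)\ne0$, there is a nonzero map $\phi^*T_X\to K_C$. Its image has a section, so the map vanishes at no more than $2g-2$ points. Then $H^0(K_C)$ surjects onto a space of dimension at least $n-2g+2>g$, which is impossible. Hence $H^1(\phi^*T_X(-P))=0$. The Euler characteristic of $\phi^*T_X(-P)$ is zero, so the tangent space $H^0(\phi^*T_X(-P))$ vanishes too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}(i)]
By Corollary \ref{honest}, all solutions are honest and reduced, and we can count them as in \cite{L1}. Since $e\ge3$, the spaces $H^0(L^e)$ form a bundle $\mathcal F$ on $J$ of rank $f\ge g$, with total Chern class $\exp(-e^2\theta)$. The total Chern class of $\cB$ is $\exp(-N\theta)$. With $h=c_1(\cO(1))$, the count is
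\begin{align*}
((e-1)!)^n\int_{\bP(\cB)}h^{uN+(e-1)n}c_f(\mathcal F\otimes\cO(e))
&=((e-1)!)^n\sum_{i=0}^g\binom gi e^{f-i}(-e^2)^iN^{g-i},
\end{align*}
which is \eqref{virtual}.
\end{proof}

\section{Theta divisors on the blown-up Jacobian}\label{sec:theta}

All ideals of minors of $\delta$ are invertible on $Y$. Locally, some entry of $\delta$ therefore divides all the others, and by induction we can choose bases in which
\[
\delta=\big(\operatorname{diag}(\delta_1,\dots,\delta_u)\ \big|\ 0\big),\qquad\delta_1\mid\delta_2\mid\dots\mid\delta_u,\qquad Z_k=\dv(\delta_1\cdots\delta_{u-k}).
\]

\begin{lemma}\label{minors}
Let $\mu=n'/N'<u$ and $k=\lfloor\mu\rfloor$. Locally on $Y$, append a matrix $\beta$ with $n'$ columns to the direct sum of $N'$ copies of $\delta$.
\begin{enumerate}[label=(\roman*)]
\item All maximal minors of the resulting matrix vanish along $N'Z_\mu$. We call the matrix \textbf{good} at $y$ if they generate $\cO(-N'Z_\mu)$ at $y$.
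\item Near such a point, a change of basis in the source puts the matrix in the form $(\Delta\mid0)$, with $\Delta$ square and $\dv(\det\Delta)=N'Z_\mu$. In particular, the generic kernel extends to a subbundle.
\item Order the rows by the index $i$ of $\delta_i$. The matrix is good at $y$ if the last $kN'$ rows of $\beta(y)$ are independent and the last $(k+1)N'$ rows have rank $n'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $N'Z_\mu$ is defined by the product of the first $uN'-n'$ diagonal entries. Any maximal minor uses at least $uN'-n'$ columns outside $\beta$, which gives (i). In (ii), a single minor generates the ideal, and Cramer's rule clears the other columns. In (iii), $\beta(y)$ has $n'$ independent rows which include the last $kN'$ and lie among the last $(k+1)N'$. Together with the diagonal columns of the remaining rows, $\beta$ gives a minor defining $N'Z_\mu$.
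\end{proof}

For disjoint reduced divisors $S,T\subset C\setminus G$ of degrees $k<u$ and $c+k$, consider the translate of the theta divisor
\[
\Theta(S,T)=\{L\in J:h^0(L(S-T))>0\}.
\]
It is defined by the determinant of $H^0(L(G+S))\to L(G)|_G\oplus L|_T$, a map of the form
\begin{equation}\label{bordered}
\begin{pmatrix}\delta&\beta\\ \alpha&\gamma\end{pmatrix},
\end{equation}
where $\beta$ has $k$ columns. By Lemma \ref{minors}(i), $\pi^*\Theta(S,T)\ge Z_k$.

\begin{lemma}\label{bpf}
Fix $y\in Y$ and put $L=\pi(y)$. For general $S$ and $T$, the divisor $\pi^*\Theta(S,T)-Z_k$ does not contain $y$. In this case $(\delta\mid\beta)$ is good at $y$, and the fiber $U(y)\subset H^0(L(S))$ of its kernel bundle maps isomorphically to $L|_T$.
\end{lemma}

\begin{proof}
Let $j=h^1(L)$. If $j\le k$, then $h^0(L(S-T))=0$ for general $S$ and $T$, and the first claim follows. Suppose $j>k$. After eliminating the invertible $\delta_i$, we may assume that $\delta$ has $j$ rows and vanishes at $y$. Then $\alpha(y)$ is the evaluation of $H^0(L)$ on $T$, and $\beta(y)$ is dual to the evaluation of $H^0(K_C\otimes L^{-1})$ on $S$. The determinant of \eqref{bordered}, divided by $\delta_1\cdots\delta_{j-k}$, takes at $y$ the value
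\[
\sum_{|I|=j-k}\pm\frac{\prod_{i\in I}\delta_i}{\delta_1\cdots\delta_{j-k}}(y)\,\det\alpha^I(y)\,\det\beta^I(y),
\]
where the superscript means that the columns of $\alpha$, or the rows of $\beta$, indexed by $I$ are deleted. The coefficient for $I=\{1,\dots,j-k\}$ is $\pm1$. The maximal minors of $\alpha(y)$ are linearly independent functions of $T$, and those of $\beta(y)$ are linearly independent functions of $S$. The sum is therefore nonzero in general.

The determinant of \eqref{bordered} lies in the ideal of maximal minors of $(\delta\mid\beta)$, so this matrix is good at $y$. In the basis of Lemma \ref{minors}(ii), the determinant is $\pm\det\Delta\cdot\det(U\to L|_T)$. This gives the last claim.
\end{proof}

\begin{proposition}\label{volume}
The class $D_\nu$ is nef, and $0<\vol_C(c,\nu)\le1$. The volume equals $1$ if and only if $h^1(L)\le\nu$ for all $L\in J$.
\end{proposition}

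\begin{proof}
Each $D_k$ is nef by Lemma \ref{bpf}, so $D_\nu$ is nef. Suppose $c+k\ge1$. Fix $S$ and a divisor $T'$ of degree $c+k-1$. For general $q_1,\dots,q_g$, the bundle $\cO(T'-S+\sum q_i)$ is a general point of $J$ and an isolated point of $\bigcap_i\Theta(S,T'+q_i)$. Lemma \ref{bezout} gives $D_k^g\ge1$. Taking $k=\lceil\nu\rceil$, we find $D_\nu^g>0$.

Next, $\theta^g-D_\nu^g=\sum_iZ_\nu\cdot\theta^i\cdot D_\nu^{g-1-i}$ is a sum of nonnegative terms. The divisor $Z_\nu$ is nonzero exactly when some $h^1(L)$ exceeds $\nu$. In that case, compute on the blow-up of $I_k^{s(1-t)}I_{k+1}^{st}$, where $\nu=k+t$ and $s$ is a positive integer with $st\in\bZ$. There $D_\nu$ is relatively ample. A component of $Z_\nu$ whose image in $J$ has dimension $i$ then contributes positively to the $i$-th term.
\end{proof}

\section{Upper bound via generic linear equations}\label{sec:upper}

\begin{proposition}\label{upper}
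In the setting of Theorem \ref{main},
\[
\limsup\frac{\Tev^{e,r}_d(C)}{((e-1)!)^n\,e^f\,N^g}\le\frac{D_\nu^g}{g!}.
\]
\end{proposition}

\begin{proof}
Fix an integer $\kappa\ge1$ and a non-integral rational number $\mu\in(\nu,\nu+1)$, and let $k=\lfloor\mu\rfloor$. Write $\mu=n'/N'$ with
\begin{equation}\label{room}
n'-kN'\ge g,\qquad(k+1)N'-n'\ge g .
\end{equation}
Take a general datum of size $(N,n)$ with $N$ large, and put $\ell=\lceil N/N'\rceil$. Then $\ell N'\ge N$ and $\ell n'\ge n$.

\smallskip
\noindent\underline{Step 1}. We add variables. Put $V^+=V\oplus\bC^{\ell N'-N}$ and
\[
\cB_1=\cB\oplus E^{\oplus(\ell N'-N)}\oplus\cO^{\oplus(\ell n'-n)} .
\]
This is an extension of a sum $\Lambda$ of $\ell n'$ algebraically trivial line bundles by $E\otimes V^+$. Extend $\tilde\delta$ to $\cB_1\to E'\otimes V^+$, by $\delta$ on the new copies of $E$ and by zero on the trivial summands. Besides $\tilde\delta=0$, we impose the following equations on $\bP(\cB_1)$:
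\begin{itemize}
\item the $A_{i,m}(x)$, where $x$ is the component in $\cB$;
\item the values of $F(x)$ at $f$ general points of $C$;
\item the values of each new section at $c$ general points of $C$;
\item the coordinates on the trivial summands.
\end{itemize}
These are successive sections of line bundles numerically equivalent to multiples of $h=c_1(\cO(1))$, and the product of the multiples is $((e-1)!)^ne^f$. The total number of local equations is $\dim\bP(\cB_1)$. By Corollary \ref{honest}, each honest solution is an isolated solution of the new system, and lies over $J^\circ$.

\smallskip
\noindent\underline{Step 2}. We make room to deform $\tilde\delta$. Choose an origin in $J$, and let $Y'=Y\times_JJ$ be the pullback of multiplication by $\kappa$. This is an \'etale cover of $Y$ of degree $\kappa^{2g}$, and we pull everything back to it. Let $Q$ be the pullback of $\cO(3\Theta)$ from the second factor. Numerically $Q\equiv3\theta/\kappa^2$, and all twists of $Q$ by bundles coming from $\Pic^0(J)$ are globally generated.

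Choose a section of $Q$ which is nonzero at the points over the honest solutions. It embeds $\Lambda^+=\Lambda\otimes Q^{-1}$ as a subsheaf of $\Lambda$. Let $\cB^+\subset\cB_1$ be the preimage of $\Lambda^+$. Our equations restrict to forms on $\cB^+$, and they have at least $\kappa^{2g}\Tev^{e,r}_d(C)$ isolated solutions in $\bP(\cB^+)$ over $J^\circ$. The dual of $\cB^+$ is an extension of nef bundles, so $h$ is nef.

\smallskip
\noindent\underline{Step 3}. Replace $\tilde\delta$ by $\tilde\delta+\psi$, where $\psi\in\Hom(\Lambda^+,E'\otimes V^+)$ is general and close to $0$. The isolated solutions persist. The bundle $\mathcal Hom(\Lambda^+,E'\otimes V^+)$ is globally generated. By \eqref{room}, the rank conditions of Lemma \ref{minors}(iii), for $\ell N'$ copies of $\delta$ and $\ell n'$ columns, fail in codimension greater than $g$. Hence $\tilde\delta+\psi$ is good everywhere on $Y'$. Its generic kernel extends to a subbundle $\cK^+\subset\cB^+$, and Lemma \ref{minors}(ii) gives
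\[
-c_1(\cK^+)\equiv\ell\,(N'D_\mu+n'Q).
\]
The solutions over $J^\circ$ lie in $\bP(\cK^+)$. By Lemma \ref{bezout},
\begin{equation}\label{segre}
\kappa^{2g}\,\Tev^{e,r}_d(C)\le((e-1)!)^ne^f\int_{Y'}c(\cK^+)^{-1}.
\end{equation}

\smallskip
\noindent\underline{Step 4}. We compute the integral by deformation. Being good everywhere is an open condition in families, and the kernel bundles of good maps vary in families. Pull back the extension $\cB^+$ and the map $\tilde\delta$ along multiplication by $s\in\bC$ on $\Lambda^+$. At $s=0$ the extension splits. Next, deform the summands of $\Lambda$ to $\cO$ inside $\Pic^0(J)$. The spaces of maps $\psi$ have constant dimension along this deformation. At every stage, a general $\psi$ is good by the argument of Step 3. Finally, deform $\psi$ to the direct sum of $\ell$ copies of a good map for $\ell=1$.

Thus $c(\cK^+)=c(\cK')^\ell$ in cohomology, where $\cK'$ does not depend on $N$ and $-c_1(\cK')\equiv N'D_\mu+n'Q$. The integral in \eqref{segre} is therefore
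\[
\ell^g(N'D_\mu+n'Q)^g/g!+O(\ell^{g-1}).
\]
It follows that the limit superior is at most $(D_\mu+3\mu\theta/\kappa^2)^g/g!$, computed on $Y$. Now let $\kappa\to\infty$ and $\mu\to\nu$.
\end{proof}

\section{Lower bound via degeneration to a direct sum}\label{sec:lower}

\subsection{The divisor of a block}

Fix a large integer $s\geq e$ with $s\nu\in\bZ$, and put
\[
N_0=2s,\qquad n_0=\nu N_0,\qquad a_0=((e-1)!)^{n_0}.
\]
A \textbf{block} is a datum $\omega$ of size $(N_0,n_0)$. Since $cN_0=(e-2)n_0$, the number of components of $\tilde\delta$ plus the number of forms $A_{i,m}$ equals the rank of $\cB$. Let $\Res_\omega$ be the resultant of these forms; see \cite{Jou} for the standard properties of resultants. It vanishes at $L$ exactly when $\cK_L$ contains a nonzero admissible section.

The resultant is homogeneous in each form, and is unchanged by adding to one form multiples of forms of lower degree. A change of basis of $\cB$ multiplies it by the $a_0$-th power of the determinant. Hence $\Res_\omega$ is a section of a line bundle on $J$ of numerical class $a_0N_0\theta$.

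\begin{proposition}\label{block}
The section $\pi^*\Res_\omega$ vanishes along $a_0N_0Z_\nu$. For each $y\in Y$ and general $\omega$, the divisor
\[
R_\omega=\pi^*\dv(\Res_\omega)-a_0N_0Z_\nu\equiv a_0N_0D_\nu
\]
is defined and does not contain $y$.
\end{proposition}

\begin{proof}
Suppose that $\tilde\delta=(\Delta\mid0)$ over a local ring of $Y$, with kernel $U$. Then
\begin{equation}\label{factor}
\Res_\omega=\pm(\det\Delta)^{a_0}\Res(A_{i,m}|_U).
\end{equation}
Such a form exists at the generic point of each prime divisor. The first claim thus follows from Lemma \ref{minors}(i). The second claim is an open condition on $\omega$, so it is enough to find one suitable block. Put $L=\pi(y)$.

\smallskip
\noindent\textbf{Case I)} $e\ge3$ and $h^1(L)<\nu$. Take $F$ general. By Proposition \ref{count}(b), only large sections can occur for general $v_i$. Apply Proposition \ref{count}(a), letting $\varphi$ range over the $f$-dimensional space $H^0(L^e)$. The large admissible sections, together with the $[v_i]$, form a family of dimension at most $n_0(N_0-2)$. It is stable under scaling the section, so it does not dominate $X^{n_0}$. Hence $\Res_\omega(L)\ne0$.

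\smallskip
\noindent\textbf{Case II)} $e=2$ or $h^1(L)\ge\nu$. Let $\xi_a,\eta_a$, for $a\in\bZ/s$, be coordinates on $V$, and take
\[
F=\sum_{a\in\bZ/s}\ \sum_{m=1}^{e-1}\xi_a^{\,e-m}\eta_{a+m}^{\,m}.
\]
Put $k_a=\lfloor(a+1)\nu\rfloor-\lfloor a\nu\rfloor$. These integers are equal to $\lfloor\nu\rfloor$ or $\lceil\nu\rceil$, their mean is $\nu$, and any $e-2$ consecutive ones sum to $c$. Choose general divisors $S_a$ of degree $k_a$ and $S'_a$ of degree $k_{a-1}$. Their points are the $p_i$. We take $v_i$ to be the basis vector dual to $\xi_a$ for $p_i\in S_a$, and the one dual to $\eta_a$ for $p_i\in S'_a$. This is a block. Set
\[
T_a=S'_{a+1}+\dots+S'_{a+e-1},\qquad T'_a=S_{a-1}+\dots+S_{a-e+1}.
\]
Then $\deg T_a=c+\deg S_a$ and $\deg T'_a=c+\deg S'_a$.

The map $\tilde\delta$ is a direct sum of $N_0$ maps $(\delta\mid\beta)$, one for each coordinate. Apply Lemma \ref{bpf} to all the pairs $(S_a,T_a)$ and $(S'_a,T'_a)$. Since $2\sum_aZ_{k_a}=N_0Z_\nu$, we find that $\tilde\delta$ is good at $y$. We also find that an element $x=(\xi_a,\eta_a)$ of the fiber $U(y)$ of its kernel bundle is zero as soon as
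\begin{equation}\label{vanish}
\xi_a|_{T_a}=0\quad\text{and}\quad\eta_a|_{T'_a}=0\qquad\text{for all }a .
\end{equation}
By \eqref{factor}, it remains to show that admissible sections satisfy \eqref{vanish}.

If $e=2$, the equations $A_{i,1}=0$ are exactly \eqref{vanish}. If $h^1(L)\ge\nu$, then $h^1(L)\ge k_a$ for all $a$, so $H^0(L(S_a))=H^0(L(S'_a))=H^0(L)$ by generality. Thus $x$ has no poles. At a point $p\in S_a$, condition \eqref{nopole} says that
\[
\sum_{m=1}^{e-1}(\sigma+\xi_a(p))^{e-m}\,\eta_{a+m}(p)^m
\]
is constant in $\sigma$. Hence $\eta_{a+1},\dots,\eta_{a+e-1}$ vanish at $p$. In the same way, $\xi_{a-1},\dots,\xi_{a-e+1}$ vanish on $S'_a$. This is \eqref{vanish}.
\end{proof}

In particular, a general $R_\omega$ contains no component of a given closed subset of $Y$. By induction, $g$ general divisors $R_\omega$ meet in a finite scheme of length $(a_0N_0)^gD_\nu^g$ contained in $J^\circ$, and $g+1$ of them have empty intersection.

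\subsection{Enumeration of the solutions}

\begin{proposition}\label{lower}
Consider the Tevelev case with $N\ge 2N_0$. Write $N=\ell N_0+N_1$ with $N_0\le N_1<2N_0$. Then
\[
\Tev^{e,r}_d(C)\ge((e-1)!)^n\,e^f\binom{\ell}{g}N_0^{\,g}\,D_\nu^g .
\]
\end{proposition}

\begin{proof}
Put $n_1=n-\ell n_0$ and $a_1=((e-1)!)^{n_1}$. The pair $(N_1,n_1)$ is again in the Tevelev case. Take a general datum $\omega_0$ of this size, and general blocks $\omega_1,\dots,\omega_\ell$ with divisors $R_1,\dots,R_\ell$. Form their direct sum: $V=\bigoplus V_\alpha$ and $F=\sum F_\alpha$, with all the points $p_i$ and vectors $v_i$. This is a datum of size $(N,n)$. Over $J^\circ$ we have $\cK=\bigoplus\cK_\alpha$. The equations at a point of $\omega_\alpha$ involve only the component $x_\alpha$. So the cone $\Gamma\subset\cK$ of admissible sections is the fiber product over $J^\circ$ of the corresponding cones $\Gamma_\alpha\subset\cK_\alpha$.

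\smallskip
\noindent\underline{Step 1}. There are finitely many solutions over $J^\circ$. Indeed, fix the set $I$ of indices with $x_\alpha\ne0$. These $x_\alpha$ are large by Proposition \ref{count}(b). The sections $\varphi_\alpha=F_\alpha(x_\alpha)$, $\alpha\in I$, sum to zero, so they depend on at most $f(|I|-1)$ parameters. By Proposition \ref{count}(a), for general $v_i$ the pairs $(L,x)$ in question form a set of dimension at most
\[
g+f(|I|-1)+\sum_{\alpha\in I}(\epsilon_\alpha-f)\le1 .
\]
Here $\epsilon_\alpha$ is the value of $cN-(e-2)n$ for $\omega_\alpha$, which is $f-g+1$ for $\alpha=0$ and zero otherwise.

\smallskip
\noindent\underline{Step 2}. Let $I\subset\{1,\dots,\ell\}$ have $g$ elements, and let $L$ be a point of $\bigcap_{\alpha\in I}R_\alpha$ of multiplicity $m_L$. It lies on no other $R_\alpha$. We claim that the solutions over $L$ have total length at least $m_L\,a_0^{\ell-g}a_1e^f$.

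The $f$ equations $F(x)=0$ cut the cone $\Gamma(L)$ down to dimension at most $1$, so $\dim\Gamma(L)\le f+1$. On the other hand, $\dim\Gamma_\alpha(L)\ge1$ for $\alpha\in I$, and $\dim\Gamma_0(L)\ge f-g+1$ by counting equations. So all of these are equalities. Over a small neighborhood of $L$, we therefore have the following.
\begin{itemize}
\item $\Gamma_0$ is a flat family of complete intersection cones of dimension $f-g+1$ and degree $a_1$.
\item For $\alpha\notin I\cup\{0\}$, the cone $\Gamma_\alpha$ is finite and flat of degree $a_0$.
\item For $\alpha\in I$, the scheme $\bP(\Gamma_\alpha)$ is finite over the base, and its cycle pushes forward to the divisor $R_\alpha$ of the resultant. The cone $\Gamma_\alpha$ is a complete intersection of dimension $g$. Its cycle is the cone over $[\bP(\Gamma_\alpha)]$ plus a multiple of the zero section.
\end{itemize}
As the $R_\alpha$ meet properly, $\Gamma$ is a complete intersection of dimension $f+1$ over this neighborhood. Its cycle is the product over the base of the cycles $[\Gamma_\alpha]$. Keep only the term in which we take the cone over $[\bP(\Gamma_\alpha)]$ for every $\alpha\in I$. This term lies in the fiber over $L$, and by the projection formula it has degree $m_L\,a_0^{\ell-g}a_1$. By Step 1, the $f$ equations $F(x)=0$, each of degree $e$, cut $\bP(\Gamma)$ properly. The claim follows from B\'ezout's theorem.

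\smallskip
\noindent\underline{Step 3}. Summing over $L$ and $I$, we find that the direct sum has isolated solutions over $J^\circ$ of total length at least
\[
\binom\ell g(a_0N_0)^gD_\nu^g\cdot a_0^{\ell-g}a_1e^f=((e-1)!)^ne^f\binom\ell gN_0^gD_\nu^g .
\]
They persist when we deform to a general datum. There, by Corollary \ref{honest}, all solutions over $J^\circ$ are honest and reduced.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{threshold}(ii)]
We have $\binom\ell gN_0^g\sim N^g/g!$ as $N\to\infty$. Theorem \ref{main} thus follows from Propositions \ref{upper} and \ref{lower} and the formula for the virtual count. If $e\geq3$ and $j>\nu$, then $c<g$, which leaves finitely many values of $\nu$. For each of them, the limit lies strictly between $0$ and $1$ by Proposition \ref{volume}.
\end{proof}

\section{Explicit formulas}\label{sec:formula}

We now prove Theorem \ref{bessel}. We reduce to a generic matrix, as is done for other invariants of Brill--Noether loci in \cite{Bud}. The observation that multiplicities of determinantal ideals are random matrix integrals is due to Jeffries, Monta\~no and Varbaro \cite{JMV}.

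\subsection{Reduction to a generic matrix}

Let $\bA_u=\Hom(\bC^{u+c},\bC^u)$, with its action of $H_u=GL_{u+c}\times GL_u$. Define $I_k$, a birational model $\pi$, and $Z_\nu$ equivariantly, using the minors of size $u-k$. The equivariant class
\[
\mathsf Q_i=\pi_*\big((-Z_\nu)^i\big)/i!
\]
is a polynomial in the Chern roots $\alpha_1,\dots,\alpha_{u+c}$ and $\beta_1,\dots,\beta_u$, symmetric in each set. Its formation commutes with smooth base change.

Taking the direct sum with the identity of a line bundle defines a smooth map of stacks $[\bA_{u-1}/(H_{u-1}\times\bC^*)]\to[\bA_u/H_u]$, which preserves the $I_k$. So setting $\alpha_{u+c}=\beta_u$ in $\mathsf Q_i$ gives the class for $u-1$. By \cite{Ste}, doubly symmetric polynomials which become independent of $\beta_u$ under this substitution are polynomials in the power sums $\mathsf p_l=\sum\beta_a^l-\sum\alpha_a^l$. As $\mathsf p_1,\dots,\mathsf p_i$ are algebraically independent for $u\ge i$, we obtain a polynomial $\mathsf Q_i(\mathsf p_1,\mathsf p_2,\dots)$ which does not depend on $u$. Put $\mathsf Q=\sum_i\mathsf Q_i$.

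For general $C$, the Gieseker--Petri theorem \cite{Gie} says that $T_LJ\to\Hom(H^0(L),H^1(L))$ is onto for every $L$. That is, the map $J\to[\bA_u/H_u]$ defined by $\delta$ is smooth. On $J$ we have $\mathsf p_1=\theta$ and $\mathsf p_l=0$ for $l>1$. Expanding $(\theta-Z_\nu)^g$ and using $\theta^g=g!$, we get
\begin{equation}\label{generating}
\sum_{g\ge0}\Phi_g(c,\nu)\frac{\tau^g}{g!}=\exp(\tau)\,\mathsf Q(\tau,0,0,\dots).
\end{equation}

\subsection{The Laguerre ensemble}

Let $\lambda_1,\dots,\lambda_u>0$ be random, with density proportional to $\prod_{a<b}(\lambda_a-\lambda_b)^2\prod_a\lambda_a^c\exp(-\lambda_a)$.

\begin{lemma}\label{laguerre}
For $z>0$ and $u>\nu+1$, the series $\mathsf Q(uz,uz^2,\dots)$ converges to
\[
\Prob\Big(\sum_{\lambda_a<z}(1-\lambda_a/z)\le\nu\Big).
\]
\end{lemma}

\begin{proof}
The coordinate ring of $\bA_u$ is $\bigoplus_\mu S_\mu(\bC^{u+c})\otimes S_\mu(\bC^u)^*$, summed over partitions $\mu$ with at most $u$ parts. By \cite{DEP}, the product of the ideals of minors of sizes $m_1,m_2,\dots$ is the sum of the terms with
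\[
\sum_{a\ge l}\mu_a\ge\sum_b\max(m_b-l+1,0)\qquad\text{for all }l .
\]
Write $\nu=k+t$, and let $s$ run over the multiples of the denominator of $t$. Then $I^{(s)}=I_k^{s(1-t)}I_{k+1}^{st}$ is the sum of the terms for which the last $j$ parts add up to at least $s(j-\nu)$, for every $j$. This condition is equivalent to
\[
\sum_{\mu_a<s}(1-\mu_a/s)\le\nu .
\]
Let $K_s(q)$ be the Hilbert series of $I^{(s)}$ divided by that of the whole ring. By Weyl's dimension formula, the dimension of the $\mu$-th term is a polynomial in $\mu$ with leading part proportional to $\prod_{a<b}(\mu_a-\mu_b)^2\prod\mu_a^c$. Substituting $\mu=s\lambda/z$ and passing to the limit of Riemann sums, we see that $K_s(\exp(-z/s))$ tends to the stated probability.

Now pull back to a projective space by a general map $\cO^{u+c}\to\cO(1)^u$. By Kleiman's transversality theorem, the classifying map is smooth. If $z$ is the hyperplane class, then $\mathsf p_l=uz^l$ and $K_s(\exp(-z))=\ch(I^{(s)})$. On the blow-up of $I^{(s)}$, which does not depend on $s$, we have $R\pi_*\cO(-sZ_\nu)=I^{(s)}$ for $s\gg0$. By Riemann--Roch \cite[Theorem 18.3]{Ful}, $s^{-i}\ch_i(I^{(s)})$ tends to $\mathsf Q_i$. Hence $K_s(\exp(-z/s))$ tends to $\mathsf Q(uz,uz^2,\dots)$ coefficient by coefficient.

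It remains to compare the two limits. The $I^{(s)}$ are the powers of an ideal generated in a single degree. Finite generation of the Rees algebra therefore gives $K_s(q)=q^{as}\sum_jC_j(q)s^j$ for $s\gg0$, with a constant $a$ and finitely many Laurent polynomials $C_j$. In the expansion of $\sum_j C_j(\exp(-z/s))s^j$, only finitely many terms carry a nonnegative power of $s$, and the sum of the others tends to zero locally uniformly in $z$. So convergence of the coefficients implies locally uniform convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bessel}]
Take $z=\tau/u$ in Lemma \ref{laguerre} and let $u\to\infty$. Then $\mathsf p_l=\tau^l/u^{l-1}$, so the series tends to $\mathsf Q(\tau,0,\dots)$ coefficient by coefficient.

The points $u\lambda_a$ form a determinantal process with kernel $(xy)^{c/2}\mathsf k_u(x,y)$, where
\[
\mathsf k_u(x,y)=\frac{\exp(-(x+y)/2u)}{u^{c+1}}\sum_{l<u}\frac{l!}{(l+c)!}L_l^c(x/u)L_l^c(y/u)
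\]
and $L_l^c(x)=\sum_a\binom{l+c}{a+c}(-x)^a/a!$ is the Laguerre polynomial; see \cite{For}. Comparing coefficients shows that $\mathsf k_u\to\mathsf k$ locally uniformly on $\bC^2$. For $y\in[0,1]^l$, let $\chi_l(y)$ be the sum of $(-1)^{l-|I|}$ over the subsets $I\subset\{1,\dots,l\}$ with $\sum_{a\in I}(1-y_a)\le\nu$. By inclusion--exclusion, the probability in Theorem \ref{bessel} equals
\begin{equation}\label{fredholm}
\sum_{l\ge0}\frac{\tau^{l(c+1)}}{l!}\int_{[0,1]^l}\chi_l(y)\,\det\big(\mathsf k(\tau y_a,\tau y_b)\big)_{a,b}\prod_ay_a^c\,dy ,
\end{equation}
which is entire in $\tau$ by Hadamard's inequality. The probability in Lemma \ref{laguerre} is the same series with $\mathsf k_u$ in place of $\mathsf k$. Each Taylor coefficient involves only finitely many $l$, so the coefficients converge. Thus \eqref{fredholm} equals $\mathsf Q(\tau,0,\dots)$, and we conclude by \eqref{generating}.
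\end{proof}

\begin{corollary}
Fix $c\ge1$. As $e\to\infty$, the number $\Phi_g(c,c/(e-2))$ tends to the proportion of permutations of $g$ letters with no increasing subsequence of length $c+1$.
\end{corollary}

\begin{proof}
As $\nu\to0$, we have $\chi_l\to(-1)^l$ almost everywhere. So \eqref{fredholm} tends, coefficient by coefficient, to the probability that the Bessel process has no point in $(0,\tau)$. This probability is $\exp(-\tau)\sum_g\mathsf P_g\tau^g/g!$, where $\mathsf P_g$ is the stated proportion \cite{BF}.
\end{proof}

\subsection{Comparison with Castelnuovo's count}

Put $j=\lfloor\nu\rfloor+1$. The first genus in which $\Phi_g<1$ is $g=j(j+c)$. In this genus, $I_j$ is the unit ideal and $I_{j-1}$ cuts out finitely many reduced points. Their number is Castelnuovo's number $g!\prod_{i<j}i!/(j+c+i)!$; see \cite[Chapter V]{ACGH}. We may take $Y$ to be their blow-up, and $Z_\nu$ is $j-\nu$ times the exceptional divisor. Hence
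\[
\Phi_{j(j+c)}(c,\nu)=1-(j-\nu)^{j(j+c)}\prod_{i=0}^{j-1}\frac{i!}{(j+c+i)!}.
\]
For $(e,\nu)=(4,\tfrac12)$ and $(3,1)$, this gives the values $7/8$ and $143/144$ of the introduction.

For $\nu<1$, the same value can be read from \eqref{fredholm}. The term $l=1$ begins with $-(1-\nu)^{c+1}\tau^{c+1}/((c+1)!)^2$, so Theorem \ref{bessel} also gives $\Phi_{c+1}=1-(1-\nu)^{c+1}/(c+1)!$.

\end{document}
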